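\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\begin{document}

\title{Non-liftable Calabi--Yau spaces from modular elliptic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a three-dimensional Calabi--Yau space with $b_3=0$ to an elliptic K3 surface whose five or six singular fibers are matched by an involution of the base. Together with earlier work, this gives non-liftable Calabi--Yau spaces in every characteristic $p<210$ other than $103$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{Calabi--Yau space} is a smooth proper connected algebraic space of dimension three with trivial canonical bundle and $H^1(\OO)=H^2(\OO)=0$. Unlike K3 surfaces, such spaces need not lift from characteristic $p$ to characteristic zero. Projective examples are due to Hirokado \cite{Hi} and Schr\"oer \cite{Sr} for $p\le3$, and recently to Burek, Chmiel, Cynk and Oczko \cite{BCCO} for $p=5$.

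Larger primes were reached by Schoen \cite{Sn} and by Cynk and van Straten \cite{CvS}. They used fiber products of two rational elliptic surfaces whose singular fibers come to lie over the same points modulo $p$. Cynk and Sch\"utt extended this method. By \cite[Thm.~1]{CS}, non-liftable Calabi--Yau spaces exist for all $p<100$ except possibly $53$ and $83$, and for a finite list of larger primes. The members of that list below $210$ are
\begin{equation}\label{eq:known}
107,\ 113,\ 127,\ 137,\ 139,\ 151,\ 199.
\end{equation}
They also indicate that $131$ can be reached, and report that their method yields neither $53$ nor $83$.

Our aim is to go further by leaving the class of fiber products.

\begin{thm}\label{thm}
For every prime $p<100$, without exception, there is a Calabi--Yau space over $\bar\F_p$ which does not lift to characteristic zero. The same is true for every prime $p<210$ other than $103$.
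\end{thm}

The main idea is to compare a single elliptic K3 surface $Y$ with its pull-back under an involution $\sigma$ of the base. The Inose surfaces \cite{In,KK} of the pairs $\{Y_t,Y_{\sigma t}\}$ form a K3 fibration over $\PP/\sigma$ with trivial dualizing sheaf. If $Y$ has few singular fibers and $\sigma$ permutes their positions, we find a smooth model with $b_3=0$ (Theorem~\ref{thm:crit}). This is the obstruction to lifting already used in \cite{Hi,Sr,Sn}. Six points can be paired in fifteen ways, and each pairing imposes only one congruence. A single surface therefore serves many primes: the one with singular fibers over $0,1,16,25,\infty$ settles both $53$ and $83$.

Section~\ref{s:res} collects the local tools. The threefolds are constructed in Section~\ref{s:inose}, and $b_3$ is computed in Section~\ref{s:b3}, along the lines used for complex K3 fibrations in \cite{DHNT}. Section~\ref{s:surf} lists the elliptic surfaces, and Section~\ref{s:proof} proves Theorem~\ref{thm}. We do not claim that our spaces are projective. The case $p=103$, and the question whether all primes occur, are not settled here.

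From now on we work over $k=\bar\F_p$ with $p>23$. We fix a primitive cube root of unity $\omega$.

\section{Crepant resolutions in the algebraic setup}\label{s:res}

Let $X'\to X$ be \'etale and an isomorphism over a closed subset $K\subset X$. A proper modification of $X'$ which is trivial outside $K$ glues with $X\setminus K$ to a proper modification of $X$ by an algebraic space (cf.\ \cite{Ar}). We may thus resolve singularities \'etale locally. We shall use the following standard resolution (cf.\ \cite{Ka}).

\begin{lem}\label{lem:res}
Let $h$ be a function on a smooth surface $T$ with divisor $G_1+\dots+G_d$, where the $G_i$ are smooth curves, not necessarily distinct or connected. Then
\[
Z=\{\xi\eta=h\}\subset T\times\mathbb A^2
\]
has a crepant resolution $\tilde Z$ which is an isomorphism over the smooth locus. If locally $h=g_1\cdots g_d$ with $g_i$ defining $G_i$, then $\tilde Z$ is covered by the charts
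\begin{equation}\label{eq:charts}
\xi_i\eta_i=g_i,\qquad \xi=g_1\cdots g_{i-1}\,\xi_i,\qquad \eta=g_{i+1}\cdots g_d\,\eta_i.
\end{equation}
Let $\iota$ be an involution of $T$ which fixes $h$ and sends $G_i$ to $G_{d+1-i}$. Then its extension to $Z$ by $(\xi,\eta)\mapsto(-\eta,-\xi)$ lifts to $\tilde Z$.
\end{lem}

\begin{proof}
Blow up the product of the ideals $(\xi,g_1\cdots g_i)$, $0<i<d$. They define Weil divisors, so they are invertible on the smooth locus. Blowing up the first gives the charts $\xi\eta_1=g_1$ and $\xi_2\eta=g_2\cdots g_d$, and induction gives \eqref{eq:charts}. These charts are smooth. Their canonical bundles are generated by the product of $d\xi/\xi$ with a volume form on $T$, so the resolution is crepant. Finally
\[
\eta\cdot(\xi,g_1\cdots g_i)=g_1\cdots g_i\cdot(\eta,g_{i+1}\cdots g_d).
\]
Hence $\iota$ permutes the ideals up to invertible factors.
\end{proof}

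\begin{lem}\label{lem:lift}
A Calabi--Yau space with $H^3(-,\Q_\ell)=0$ for one prime $\ell\ne p$ is not the special fiber of a flat proper algebraic space over a noetherian local domain of characteristic zero.
\end{lem}

\begin{proof}
The generic fiber would be smooth, with $h^1(\OO)=h^2(\OO)=0$ by semicontinuity and with $\chi(\OO)=0$. Thus $h^3(\OO)=1$. The Hodge decomposition holds for smooth proper complex algebraic spaces, so $b_3\geq2$. This contradicts smooth and proper base change.
\end{proof}

\section{Fibrations in Inose surfaces}\label{s:inose}

Consider an elliptic K3 surface with minimal Weierstrass form
\[
Y:\quad y^2=x^3-3ax+2b,\qquad \Delta=a^3-b^2,
\]
where $a,b$ are binary forms of degrees $8,12$. Let $S\subset\PP$ be the zero set of $\Delta$, and let $\sigma$ be an involution of $\PP$ with $\sigma(S)=S$.

\subsection{Assumption}\label{ass}
\begin{enumerate}
\item Either $S$ consists of three pairs $\{t,\sigma t\}$, or it consists of two pairs and one fixed point of $\sigma$.
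\item The fibers over each pair have types $(I_m,I_n)$ with $m,n\geq1$, or $(III,III)$. The fiber over a fixed point in $S$ has type $I_n^*$ with $n\ge1$.
\item Attach the number $mn$ to each pair $(I_m,I_n)$, and the number $1$ to a fixed point in $S$. These numbers do not all have the same class in $\Q^*/\Q^{*2}$.
\end{enumerate}

\begin{thm}\label{thm:crit}
If $(Y,\sigma)$ satisfies Assumption~\ref{ass}, then the threefold $X$ defined by \eqref{eq:X} below is birational to a non-liftable Calabi--Yau space $\tilde X$ with $b_3(\tilde X)=0$.
\end{thm}

The proof occupies this section and the next. A dot denotes the derivative with respect to an affine coordinate $t$.

\begin{lem}\label{lem:W}
The form $W=3\dot ab-2a\dot b$ of degree $18$ has no zeros outside $S$.
\end{lem}

\begin{proof}
The $j$-invariant is non-constant of degree at most $24<p$, so $W\neq0$. We have $a^2W=\dot\Delta b-2\Delta\dot b$. Hence $\ord W\geq\ord\Delta-1$ at fibers of type $I_n$ and $III$, and $\ord W\ge\ord\Delta-2$ at a fiber of type $I_n^*$. This accounts for $24-6=18$ zeros.
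\end{proof}

\subsection{The singular model}
Choose coordinates with $\sigma(t)=-t$, and put $s=t^2$. A prime denotes pull-back by $\sigma$. Then
\[
A=aa',\qquad B=bb',\qquad D=\Delta\Delta'
\]
are forms of degrees $8,12,24$ on the $s$-line. Let $\Sigma$ be the conic bundle $uv=Dw^2$ over this line. Here $w$ has class $H$ and $u,v$ have class $H+12F$ on the ambient $\mathbb P^2$-bundle, with $F$ a fiber. The surface $\Sigma$ is rational with singularities of type $A$, and $-K_\Sigma=H+2F$ by adjunction. Let $X\to\Sigma$ be the Weierstrass fibration
\begin{equation}\label{eq:X}
y^2=x^3-3Aw^4x+w^5(2Bw+u+v),\qquad uv=Dw^2,
\end{equation}
whose fundamental line bundle is $-K_\Sigma$. It is Gorenstein and smooth in codimension one. Its dualizing sheaf is trivial, generated in the chart $w=1$ by
\[
\Omega=\frac{ds\wedge du\wedge dx}{uy}.
\]
The direct images of $\OO_X$ on $\Sigma$ are $\OO_\Sigma$ and $\omega_\Sigma$, so $H^1(\OO_X)=0$.

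The locus $w=0$ in $\Sigma$ consists of two disjoint sections. Over each of them, $X$ has the equation
\[
y^2=x^3+w^5-3Aw^4x+2Bw^6+Dw^7.
\]
Give $(x,y,w)$ the weights $(10,15,6)$. The last three terms have weight greater than $30$, while the Jacobian algebra of $E_8$ vanishes in weights greater than $28$. So these terms can be removed by a formal change of coordinates over the $s$-line. Thus $X$ has two curves of transversal $E_8$ singularities. Repeatedly blowing up the singular locus resolves them crepantly and simultaneously in all fibers. We do this in every model below, and from now on put $w=1$.

\subsection{Points with $D\ne0$}\label{ss:smooth}
Where $\Delta\neq0$, the Lagrange resolvents of $x^3-3ax+2b$ are \'etale local functions $\rho,\tau$ with
\[
\rho\tau=a,\qquad \rho^3+\tau^3=-2b.
\]
With $\delta=(\rho^3-\tau^3)/2$ we have $\delta^2=-\Delta$ and
\begin{equation}\label{eq:W}
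W=3\delta(\dot\rho\tau-\rho\dot\tau).
\end{equation}
Choose $\rho',\tau',\delta'$ likewise for $a',b'$. The function $u+D/u$ has two non-degenerate critical points in $u$, with values $\pm2\delta\delta'$. Away from them, $X$ is smooth over the $s$-line. Near them, write $u+v=\pm2\delta\delta'+z^2$ and put $\xi=y-z$, $\eta=y+z$. Then $X$ becomes $\xi\eta=P_\pm$, where $P_\pm=x^3-3Ax+2B\pm2\delta\delta'$. These cubics factor:
\begin{equation}\label{eq:P}
P_+=\prod_{i=-1}^1(x+\omega^i\rho\rho'+\omega^{-i}\tau\tau'),\qquad
P_-=\prod_{i=-1}^1(x+\omega^i\rho\tau'+\omega^{-i}\tau\rho').
\end{equation}
The product of their discriminants is a non-zero constant times $(a^3b'^2-a'^3b^2)^2$. This is not identically zero, since $j\neq j'$ by Assumption~\ref{ass}(3). So the three factors of each cubic are distinct, and the singular points are isolated.

Away from the branch points $s=0,\infty$, all factors are \'etale local functions of $(x,s)$. Lemma~\ref{lem:res} gives a small resolution. By \eqref{eq:charts} it is smooth over the $s$-line, and its fibers are K3 surfaces.

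At a branch point, say $s=0$, take $\rho'(t)=\rho(-t)$ and $\tau'(t)=\tau(-t)$. All factors in \eqref{eq:P} are then functions of $(x,s)$, except for the factors $i=\pm1$ of $P_-$, which $\sigma$ exchanges. Their difference is a constant times $\rho\tau'-\tau\rho'$. By \eqref{eq:W} and Lemma~\ref{lem:W}, it vanishes to order exactly one in $t$. Their product therefore has the form
\[
(x-x_0(s))^2-s\cdot(\text{unit}),
\]
and defines a smooth curve. So Lemma~\ref{lem:res} applies again. By \eqref{eq:charts}, the resolved fibration has exactly one critical point over $s=0$, and it is non-degenerate.

\subsection{Fiber type $(I_m,I_n)$}\label{ss:cusp}
In the remaining cases, $s$ denotes a local coordinate at the point in question. Let $\alpha,\alpha'$ be the square roots of $a^3,a'^3$ which agree with $b,b'$ at $s=0$. Put
\[
\varphi=(\alpha-b)(\alpha'+b'),\qquad \psi=(\alpha+b)(\alpha'-b').
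\]
These functions have orders $m$ and $n$, and
\[
\varphi\psi=D,\qquad \varphi+\psi=2\alpha\alpha'-2B.
\]
With $x_0=\alpha\alpha'/A$ we find
\[
x^3-3Ax+2B=(x-x_0)^2(x+2x_0)-\varphi-\psi.
\]

Let $\tilde\Sigma$ be the minimal resolution of the $A_{m+n-1}$ point of $\Sigma$. Its fiber over $s=0$ is a reduced chain of rational curves $C_0,\dots,C_{m+n}$, with $\ord_{C_i}u=i$. Pulling $X$ back to $\tilde\Sigma$ is crepant. Over $s=0$, the result can be singular only at the nodes $(x,y)=(x_0,0)$ of the cubics lying over the exceptional curves. There we put $z=(x-x_0)\sqrt{x+2x_0}$, $\xi=y-z$, $\eta=y+z$, and obtain
\[
\xi\eta=h,\qquad h=u+v-\varphi-\psi=\frac{(u-\varphi)(u-\psi)}u.
\]
The divisor of $h$ on $\tilde\Sigma$ is
\begin{equation}\label{eq:div}
C_\varphi+C_\psi+\sum_i k_iC_i,\qquad k_i=\min(i,m)+\min(i,n)-i,
\end{equation}
where $C_\varphi,C_\psi$ are the sections $u=\varphi$ and $u=\psi$. All these curves are smooth, so Lemma~\ref{lem:res} gives a crepant resolution.

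Every component of the resolved fiber is rational. Over $C_0$ and $C_{m+n}$ one can solve \eqref{eq:X} for $u$ or $v$. Over the other $C_i$ we have the product of $C_i$ with a nodal cubic, and the components of the surfaces $\xi_j\eta_j=g_j|_{C_i}$.

\subsection{Fiber types $(III,III)$ and $I_n^*$}\label{ss:star}
In both cases $A,B,D$ are divisible by $s^2,s^3,s^6$. Put $s=r^2$ and replace $(x,y,u,v)$ by $(r^2x,r^3y,r^6u,r^6v)$. We obtain a threefold $X_1$ of the shape \eqref{eq:X} over a neighborhood of $r=0$, formed from
\[
a/r^2,\quad b/r^3,\quad a'/r^2,\quad b'/r^3.
\]
For the rest of this subsection, all notation refers to these new coefficients. The form $\Omega$ becomes $2\,dr\wedge du\wedge dx/(uy)$, a generator of $\omega_{X_1}$. It is invariant under
\[
\iota:(r,y)\longmapsto(-r,-y),
\]
and $X_1/\iota$ agrees with $X$ for $s\neq0$. We claim that $X_1$ has an equivariant crepant resolution on which every fixed curve of $\iota$ is rational. (A similar argument for Kummer fibrations appears in \cite[\S5]{BCCO}.) Note that all fixed points lie over $r=0$.

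\emph{Type $(III,III)$.} We are in the situation of \ref{ss:smooth}, with $a,a'$ even and $b,b'$ odd in $r$. We can normalize $\rho(0)=-\tau(0)$. Then $\iota\rho=-\tau$ by Hensel's lemma, and likewise $\iota\rho'=-\tau'$. Thus $\iota$ reverses the order of the factors in each product \eqref{eq:P}, and Lemma~\ref{lem:res} gives an equivariant resolution. Its central fiber is a K3 surface on which $\iota$ acts as inversion. A fixed curve is exceptional, or the zero section, or birational to
\[
x^3-3A(0)x+u+A(0)^3/u=0.
\]
The last curve is parametrized by $x=\lambda+A(0)/\lambda$, $u=-\lambda^3$. This proves the claim.

\emph{Type $I_n^*$.} We are in the situation of \ref{ss:cusp} with $m=n$, and $\iota$ exchanges $\varphi$ and $\psi$. It acts on the coordinate $u/r^i$ of $C_i$ by $(-1)^i$. In \eqref{eq:div} we have $k_i\equiv i\bmod 2$. Order the divisor as follows: first $C_\varphi$, then $\lfloor k_i/2\rfloor$ copies of each $C_i$, then the disjoint union $G_c$ of the $C_i$ with $i$ odd, then the same copies in reverse order, and finally $C_\psi$. Lemma~\ref{lem:res} gives an equivariant resolution.

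Let $K$ be a fixed curve. If $K$ maps to a point of $\tilde\Sigma$, it is rational, since inversion does not fix a smooth cubic pointwise. Otherwise $K$ dominates some $C_i$ with $i$ even. If $K$ is not contained in the exceptional locus of Lemma~\ref{lem:res}, it is birational to the zero section or to a component of $y=0$ over $C_i$. These curves are rational by the description at the end of \ref{ss:cusp}.

In the remaining case, work near a point of $C_i$ and choose the local equations with $g_{d+1-j}=\iota g_j$ for $j<c$. A fixed point in the $j$-th chart \eqref{eq:charts} also lies in the chart $d+1-j$. So $\xi_c$ and $\eta_c$ are regular there, and the point lies in the middle chart. In that chart it satisfies $\eta_c=-\xi_c$, that is, $\xi_c^2=-g_c$. Hence $K\to C_i$ has degree at most two, and is unramified outside $C_i\cap G_c$. This set has at most two points, so $K$ is rational. The claim follows.

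In both cases $\iota$ preserves a volume form, so it has eigenvalues $(1,-1,-1)$ at each fixed point. Blow up the fixed curves and divide by $\iota$. The quotient is smooth, and $\Omega$ generates its canonical bundle. We use it as our model near $s=0$.

\subsection{Invariants of $\tilde X$}
The local models glue to a smooth proper algebraic space $f:\tilde X\to\PP$, birational to $X$.

\begin{prop}\label{prop:CY}
The space $\tilde X$ is a Calabi--Yau space. Every component of a fiber of $f$ is dominated by a rational surface or a K3 surface.
\end{prop}

\begin{proof}
The second assertion was shown above, and $\Omega$ trivializes the canonical bundle. By Chow's lemma and resolution of threefolds \cite{CP}, there is a smooth projective $M$ with birational morphisms to $X$ and $\tilde X$. The generator $\Omega$ of $\omega_X$ is regular on every such $M$, so $X$ has canonical singularities. Three-dimensional klt singularities in characteristic $p>5$ are rational \cite{ABL}. Therefore
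\[
H^1(\OO_{\tilde X})\subset H^1(\OO_M)=H^1(\OO_X)=0.
\]
Serre duality gives $H^2(\OO_{\tilde X})=0$.
\end{proof}

\section{The third Betti number}\label{s:b3}

Choose $\ell\neq p$ such that the numbers in Assumption~\ref{ass}(3) do not all have the same class in $\Q_\ell^*/\Q_\ell^{*2}$. Cohomology is taken with coefficients in $\Q_\ell$. Let $\nu:U\to\PP$ be the inclusion of the complement of the zeros of $D$ and the two branch points. Over $U$, the map $f$ is a smooth family of K3 surfaces. The zero section, the elliptic fiber and the two $E_8$ configurations give an orthogonal decomposition
\[
R^2f_*\Q_\ell|_U=\Q_\ell(-1)^{18}\oplus V,
\]
with $V$ lisse of rank four. Let $E,E'$ be the elliptic curves over $k(t)$ given by $(a,b)$ and $(a',b')$. Let $L,L'$ be the Galois representations on their first cohomology groups.

\begin{lem}\label{lem:V}
The pull-back of $V$ to $k(t)$ is isomorphic to $L\otimes L'$, and it is irreducible.
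\end{lem}

\begin{proof}
Both curves have non-constant $j$-invariant, so both monodromy groups are Zariski dense in $\mathrm{SL}_2$ \cite{Ig}. Suppose that the joint monodromy is not dense in $\mathrm{SL}_2\times\mathrm{SL}_2$. By Goursat's lemma, $L$ and $L'$ become isomorphic over a finite extension of $k(t)$. The isomorphism multiplies the Weil pairing by some $\kappa\in\Q_\ell^*$.

At a point where $j,j'$ have poles of orders $m,n$, let $N,N'$ be the logarithms of an inertia element which acts unipotently and non-trivially. By Tate's uniformization, the rank one quadratic forms $\langle x,Nx\rangle$ and $\langle x,N'x\rangle$ are equivalent to $m$ and $n$ times one and the same form. So $mn\equiv\kappa$ modulo squares at every such point. This contradicts the choice of $\ell$. Hence $L\otimes L'$ is irreducible with infinite monodromy.

The Kummer surface of $E\times E'$ is birational to
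\[
x_2^3-3a'x_2+2b'=T^2(x_1^3-3ax_1+2b),
\]
a family of plane cubics over the $T$-line. Its Jacobian is the pull-back of \eqref{eq:X} under $u=\Delta T^2$. Indeed, \cite[\S2.1]{KK} gives an explicit isomorphism over $k(t)(T^{1/3})$, valid whenever $6$ is invertible. Twists of an elliptic curve with non-constant $j$-invariant are quadratic, so they are not trivialized by a cubic extension unless they are trivial.

A genus one fibration and its Jacobian have the same sheaf $R^1$ over an open set. Thus their second cohomology groups have the same Galois constituents, apart from those spanned by divisor classes, which have finite monodromy. So $L\otimes L'$ is a constituent of $H^2$ of the pulled-back surface. Up to divisor classes, this group is the sum of $V$ and the cohomology of the quadratic twist of \eqref{eq:X} by $u/\Delta$. The twist turns both fibers $II^*$ into fibers $IV$. It is therefore a rational surface, and has finite monodromy. Hence $L\otimes L'$ is a constituent of $V$, and both have rank four.
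\end{proof}

\begin{lem}\label{lem:H1}
We have $H^1(\PP,\nu_*V)=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:V}, the sheaf $V$ is tame and has neither invariants nor coinvariants. The Grothendieck--Ogg--Shafarevich formula reads
\[
h^1(\PP,\nu_*V)=\sum_{s\notin U}d_s-8,
\]
where $d_s$ is the codimension of the invariants of inertia at $s$.

At a pair $(I_m,I_n)$, the monodromy is the tensor product of two unipotent Jordan blocks of size two. At a pair $(III,III)$, it is the tensor product of two matrices with eigenvalues $\pm\sqrt{-1}$. In both cases $d_s=2$, and the determinant is $1$.

At a branch point with $D\neq0$, the map $f$ has a single non-degenerate critical point by \ref{ss:smooth}. By the Picard--Lefschetz formula \cite[Exp.~XV]{SGA}, the monodromy is a reflection. So $d_s=1$, and the determinant is $-1$.

At a branch point of type $I_n^*$, the square of the monodromy is unipotent by Lemma~\ref{lem:V}. Its determinant is $-1$, because the product of all local determinants is $1$. Since the rank is four, $1$ must be an eigenvalue. So $d_s\leq3$.

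In the two cases of Assumption~\ref{ass}(1), the sum of the $d_s$ is thus at most $2+2+2+1+1=8$ or $2+2+3+1=8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Everything is defined over a finite field, so we can use weights \cite{De}. The group $H^3(\tilde X)$ is pure of weight three, since it is a summand of $H^3(M)$. Let $\Phi$ be the union of the fibers outside $U$, and consider the exact sequence
\[
H^3_c(f^{-1}U)\longrightarrow H^3(\tilde X)\longrightarrow H^3(\Phi).
\]

K3 surfaces have no odd cohomology, so the first group is $H^1_c(U,R^2f_*\Q_\ell)$. It maps onto $H^1(\PP,\nu_*V)=0$, and the kernel is a quotient of the sum of the local invariants of inertia. Hence it has weights at most two.

By Proposition~\ref{prop:CY}, there is a surjection $\Phi'\to \Phi$ from a disjoint union of smooth projective surfaces with $b_3=0$, which is generically finite. For a small dense open $\Phi_0\subset \Phi$ with preimage $\Phi_0'$, the group $H^3(\Phi)$ is a quotient of $H^3_c(\Phi_0)$, which is a summand of $H_c^3(\Phi_0')$. The latter is a quotient of $H^2(\Phi'\setminus \Phi_0')$. So $H^3(\Phi)$ also has weights at most two.

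It follows that $H^3(\tilde X)=0$. Lemma~\ref{lem:lift} completes the proof.
\end{proof}

\section{Elliptic surfaces with five or six singular fibers}\label{s:surf}

The configurations of semistable complex elliptic K3 surfaces with six singular fibers were classified in \cite{MP}, and equations were computed in \cite{BM}. We claim no novelty for the surfaces below; for instance, $A_3$ and $B_1$ come from the classical modular equations of levels $7$ and $5$. We give them in a form in which the discriminant can be checked by expanding polynomials.

For $A_1,A_2,C_4$ the forms $a,b,\Delta$ have degrees $6,9,18$, and the fiber types refer to their orders of vanishing. These three become K3 surfaces after a twist in Section~\ref{s:proof}. In all other cases the degrees are $8,12,24$.

\subsection{Surfaces with a section of order two}
The curve
\[
y^2=x(x^2+2gx+h),\qquad h=g^2-e,
\]
has discriminant $h^2e$ up to a constant. All singular fibers are multiplicative if $g$ and $e$ are coprime as forms, as is the case here:
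\[
\def\arraystretch{1.3}
\begin{array}{|c|l|c|c|}
\hline
 & g\ \text{ and }\ h& e&\text{fiber at }\infty\\\hline
A_1& g=t^3-30t^2+165t+80&6^6t&I_5\\
 &h=(t-1)^3(t-16)^2(t-25)&&\\\hline
A_2& g=t^3-9t^2-9t+1&2^8t^3&I_3\\
 &h=(t-1)^4(t^2-14t+1)&&\\\hline
A_3& g=t^4+14t^3+63t^2+70t-7&-1728t&I_7\\
 &h=(t^2+5t+1)^3(t^2+13t+49)&&\\\hline
A_4& g=t^4-140t^3+3510t^2+10260t-3375&2^{22}3^3t^3&I_5\\
 &h=(t-3)^4(t-75)^2(t^2-118t+25)&&\\\hline
A_5& g=t^4-20t^3+270t^2+540t-135&2^{14}3^3t^3&I_5\\
 &h=(t-3)^5(t^3-25t^2+475t-75)&&\\\hline
\end{array}
\]

\subsection{Surfaces with a section of order three}
The curve
\[
y^2+gxy+\tfrac1{27}ey=x^3
\]
has discriminant $e^3h$ up to a constant, where $h=g^3-e$. Again all singular fibers are multiplicative.
\[
\def\arraystretch{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
 &g&e&h&\infty\\\hline
B_1&t^2+10t+5&1728t&(t^2+4t-1)^2(t^2+22t+125)&I_{15}\\\hline
B_2&t^2-5t-5&-729t&(t-1)^3(t^3-12t^2+21t+125)&I_{15}\\\hline
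B_3&t^2-8t-2&-729t^2&(t-1)^3(t^3-21t^2+120t+8)&I_{12}\\\hline
\end{array}
\]

\subsection{Four further surfaces}
Consider the Jacobian of the quartic
\[
y^2=\bigl(z^2(z-\beta)-t(z-\gamma)\bigr)\bigl(P(t)z+Q(t)\bigr).
\]
Its discriminant is $\Theta R^2$ up to a constant, where
\begin{align*}
\Theta&=t\bigl(4t^2+(\beta^2+18\beta\gamma-27\gamma^2)t+4\beta^3\gamma\bigr),\\
R&=Q^2(Q+\beta P)-tP^2(Q+\gamma P)
\end{align*}
are the discriminant of the cubic factor and the resultant of the two factors. A singular fiber is additive exactly when the quartic has a root of multiplicity at least three. We use the following data over $\F_p$.
\[
\def\arraystretch{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
 &p&(\beta,\gamma)&P&Q\\\hline
C_1&157&(64,-15)&t^3+119t^2+101t+39&15t^3+92t^2+123t+16\\\hline
C_2&181&(124,132)&t^3-7t^2+56t+139&49t^3-3t^2+85t+140\\\hline
C_3&193&(66,1)&t^3+82t^2+145t+113&-t^3+176t^2+81t+69\\\hline
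C_4&179&(-15,1)&t^2-42t+2025&-t^2-486t+30375\\\hline
\end{array}
\]
Up to non-zero constants, one obtains:
\[
\def\arraystretch{1.3}
\begin{array}{|c|c|c|c|}
\hline
 &\Theta&R&\infty\\\hline
C_1&t(t^2+13t+62)&t^3(t-80)^3(t+11)^2&I_5\\\hline
C_2&t(t-117)(t-175)&t(t-117)^2(t-91)(t-126)&I_{11}\\\hline
C_3&t(t^2-20t+119)&t(t-10)^5(t-66)&I_7\\\hline
C_4&t(t^2-18t-3375)&t^2(t-81)^2(t^2-18t-3375)&I_3\\\hline
\end{array}
\]
In each case $P$ and $Q$ are coprime, so additive fibers can only occur at common zeros of $\Theta$ and $R$. At $t=0$ and $t=\infty$, the linear factor vanishes at the simple root $\beta$, respectively $\gamma$, of the cubic. For $C_2$ at $t=117$ it vanishes at $z=122$, while the double root is $z=1$. These fibers are multiplicative. For $C_4$ at the zeros of $t^2-18t-3375$, the linear factor vanishes at the double root, which satisfies $z^2+6z-15=0$. These two fibers are additive with $\ord\Delta=3$, hence of type $III$.

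\section{Proof of Theorem~\ref{thm}}\label{s:proof}

Let $q_1\neq q_2$ be monic quadratic polynomials, and let $c\in k$ satisfy
\begin{equation}\label{eq:inv}
q_1(c)=q_2(c)\neq0.
\end{equation}
Then $q_1-q_2$ is a non-zero multiple of $t-c$. So $\{\infty,c\}$, $\{q_1=0\}$ and $\{q_2=0\}$ are three distinct fibers of the double cover $q_1/(t-c):\PP\to\PP$. Let $\sigma$ be its covering involution.

In each row of Table~\ref{tab}, condition \eqref{eq:inv} holds modulo $p$, and these three fibers make up the set $S$ of the given surface. For instance, for $p=83$ we have $S=\{0,1,16,25,\infty\}$ and
\[
q_2(1)-q_1(1)=225+24=3\cdot83.
\]
For $A_1,A_2,C_4$, the polynomial $q_2$ is the square of a linear form $l$, whose zero is fixed by $\sigma$. Here we replace $(a,b)$ by $(l^2a,l^3b)$. This gives a K3 surface with a fiber $I_n^*$ at the fixed point, and leaves the other fiber types unchanged. The last column of the table lists the fibers over $\{\infty,c\}$, $\{q_1=0\}$ and $\{q_2=0\}$, writing $n$ for $I_n$ and $n^*$ for $I_n^*$.

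\begin{table}[ht]
\[
\def\arraystretch{1.25}
\begin{array}{|c|c|c|c|c|l|}
\hline
p&Y&c&q_1&q_2&\text{fibers}\\\hline
53&A_1&16&t(t-1)&(t-25)^2&(5,4),(1,6),2^*\\
83&A_1&1&t(t-25)&(t-16)^2&(5,6),(1,2),4^*\\
101&B_1&70&t(t-9)&t^2+4t-1&(15,1),(3,1),(2,2)\\
109&A_3&75&t(t-38)&(t-21)(t-66)&(7,2),(1,6),(2,6)\\
131&B_2&76&t(t-1)&t^2+64t+38&(15,1),(3,3),(1,1)\\
149&A_5&3&t(t-94)&t^2+69t+107&(5,10),(3,2),(2,2)\\
157&C_1&0&(t-80)(t+11)&t^2+13t+62&(5,7),(6,4),(1,1)\\
163&A_4&45&t(t-73)&(t-3)(t-75)&(5,2),(3,2),(8,4)\\
167&B_3&1&t(t+37)&t^2-58t+95&(12,3),(6,1),(1,1)\\
173&A_1&25&t(t-1)&(t-16)^2&(5,2),(1,6),4^*\\
179&C_4&81&t^2-18t-3375&t^2&(3,4),(III,III),5^*\\
181&C_2&0&(t-117)(t-91)&(t-175)(t-126)&(11,3),(5,2),(1,2)\\
191&A_2&1&t(t-102)&(t-103)^2&(3,8),(3,2),2^*\\
193&C_3&10&t(t-66)&t^2-20t+119&(7,10),(3,2),(1,1)\\
197&A_1&1&t(t-16)&(t-25)^2&(5,6),(1,4),2^*\\\hline
\end{array}
\]
\caption{Singular fibers matched by an involution modulo $p$}\label{tab}
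\end{table}

The last column shows that Assumption~\ref{ass} holds in every row. By Theorem~\ref{thm:crit}, there is a non-liftable Calabi--Yau space in each of these fifteen characteristics. Every other prime $p<210$ different from $103$ is either smaller than $100$ or listed in \eqref{eq:known}, and is covered by \cite[Thm.~1]{CS}. This proves Theorem~\ref{thm}.\qed

\medskip
The table does not exhaust the construction. For example, $A_1$ with $q_2=t^2$ also gives $p=359$, using $c=1$ and $q_1=(t-16)(t-25)$, and $p=409$, using $c=25$ and $q_1=(t-1)(t-16)$. We have not examined all surfaces satisfying Assumption~\ref{ass}, and we know of no obstruction in characteristic $103$.

\end{document}
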